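\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\NNN}{\mathscr{N}}

\begin{document}

\title{On Maximal Subalgebras and Hahn Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

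\begin{abstract}
Maubach and Stampfli classified the maximal $\kk$-subalgebras of
$\kk[t,t^{-1},y]$, for $\kk$ algebraically closed, in terms of Hahn series.
We give a short proof of their classification. In characteristic zero we obtain
it exactly as stated. In positive characteristic we show that their list of
series is incomplete, and we prove all their remaining assertions about this list
together with a corrected classification. The argument also describes the
extending maximal $\kk$-subalgebras of $\kk[t,y]$ that contain $\kk[t]$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, rings are commutative with $1$ and $\kk$ is an algebraically closed
field. A proper subring $A$ of a ring $D$ is \emph{maximal} if no ring lies
strictly between $A$ and $D$. Its \emph{conductor} is the ideal
$\{\, g \in D \mid gD \subseteq A \,\}$. Ferrand and Olivier showed that maximal
subrings come in two kinds.

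\begin{theorem}[see {\cite[Th\'eor\`eme~2.2]{FO}}]
Let $A$ be a maximal subring of $D$. Either $D$ is a finite $A$-module and
$\Spec(D) \to \Spec(A)$ is surjective, or the image of this map is the complement
of a single maximal ideal of $A$.
\end{theorem}

In the second case $A$ is called \emph{extending}, and the missing ideal is its
\emph{crucial maximal ideal}. The first case is treated in \cite{DMPP} and
\cite[Section~2]{MS}, and we do not return to it. The main part of the article
\cite{MS} of Maubach and Stampfli is devoted to the following problem.

\begin{problem}
Determine the extending maximal $\kk$-subalgebras of $R = \kk[t,t^{-1},y]$.
\end{problem}

Their answer uses the Hahn field $H = \kk[[t^\QQ]]$ of all series
$\alpha = \sum_{s \in \QQ} a_s t^s$ with well ordered support. It carries the
valuation $\nu(\alpha) = \min \supp(\alpha)$, where $\nu(0) = \infty$, with
valuation ring $H^+$. For $\alpha \in H^+$ put
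\[
	B_\alpha = \{\, f \in R \mid \nu(f(\alpha)) \geq 0 \,\}
	= \bigl( H^+ + (y-\alpha)H[y] \bigr) \cap R \, ,
\]
where $f(\alpha)$ is obtained by substituting $\alpha$ for $y$.

\begin{example}
We have $B_0 = \kk[t] + yR$ and
$B_{t^{1/2}} = B_{-t^{1/2}} = \kk[t,y] + (y^2-t)R$.
\end{example}

Let $\SSS$ be the set of $\alpha \in H^+$ whose support is contained in a strictly
increasing sequence. In other words, each exponent of $\alpha$ is preceded by only
finitely many others. The group $G = \Hom(\QQ/\ZZ, \kk^\ast)$ acts on $H$ and on
$\SSS$ by $\chi(\sum a_s t^s) = \sum \chi(s) a_s t^s$. The central result, due to
Maubach and Stampfli \cite[Theorems~1.0.4 and~6.5.1]{MS}, reads as follows.

\begin{theorem}[see Subsection~\ref{subsec:proof}]
\label{thm:main}
\leavevmode
\begin{enumerate}[i)]
\item For $\alpha \in \SSS$, the ring $B_\alpha$ is an extending maximal
	$\kk$-subalgebra of $R$ containing $\kk[t,y]$. Its conductor is non-zero
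	exactly when $\alpha$ is algebraic over $\kk(t)$.
\item For $\alpha, \beta \in \SSS$ we have $B_\alpha = B_\beta$ exactly when
	$\beta \in G\alpha$.
\item If $\kk$ has characteristic zero, then every maximal subring of $R$
	containing $\kk[t,y]$ equals $B_\alpha$ for some $\alpha \in \SSS$.
\end{enumerate}
\end{theorem}

In \cite{MS}, part iii) is asserted without the hypothesis on $\kk$. However, it
is false in every positive characteristic, see Example~\ref{ex:counter}. To repair
it, let $K \subseteq H$ be the field of series that are algebraic over $\kk((t))$,
let $\Gamma = \Aut(K/\kk((t)))$ and let
\[
	\TTT = \{\, \alpha \in H^+ \mid \text{for each $s \in \supp(\alpha)$ there is
	$a \in K$ with $\nu(\alpha - a) > s$} \,\} \, .
\]
This set contains $\SSS$, and it equals $\SSS$ in characteristic zero.

\begin{theorem}[see Subsection~\ref{subsec:charp}]
\label{thm:anychar}
In any characteristic, the action of $\Gamma$ on $K \cap H^+$ extends naturally to
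$\TTT$, and $\alpha \mapsto B_\alpha$ induces a bijection
\[
	\TTT / \Gamma \longrightarrow
	\{\, \text{maximal subrings of $R$ that contain $\kk[t,y]$} \,\} \, .
\]
Moreover, Theorem~\ref{thm:main}~i) holds for all $\alpha \in \TTT$.
\end{theorem}

Two further results \cite[Theorems~1.0.5 and~1.0.6]{MS} reduce the whole problem
to the case just described. We prove both in any characteristic.

\begin{theorem}[see Subsection~\ref{subsec:cases}]
\label{thm:cases}
An extending maximal $\kk$-subalgebra of $R$ either contains $\kk[t,t^{-1}]$ or is
carried by an automorphism of $R$ to a ring containing $\kk[t,y]$, but not both.
\end{theorem}

Write $\MMM$ for the set of extending maximal subrings of $\kk[t,y]$ containing
$\kk[t]$, and $\MMM'$ for the set of extending maximal subrings of $R$ containing
$\kk[t,t^{-1}]$. Put $L = \kk[t,y,y^{-1}]$. We will see that the crucial maximal
ideal of an extending maximal subring $A \supseteq \kk[t,y^{-1}]$ of $L$ contains
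$t - \lambda$ for exactly one $\lambda \in \kk$. Write $\NNN$ for the set of those
$A$ that map onto $L/(t-\lambda)$.

\begin{theorem}[see Subsection~\ref{subsec:coordinate}]
\label{thm:coordinate}
Intersection with $\kk[t,y]$ defines bijections
\[
	\NNN \longrightarrow \MMM \quad \text{and} \quad
	\MMM' \longrightarrow \{\, B \in \MMM \mid
	\text{$t$ is not in the crucial maximal ideal of $B$} \,\} \, .
\]
\end{theorem}

The only earlier proof of the classification known to us is that of \cite{MS}. It
first describes, by generators, subrings with Samuel's property $P_2$ in a
polynomial ring over an algebraically closed subfield of $H$. It singles out the
maximal ones and descends to $R$ by means of flatness and the structure theory of
\cite{FO}. Theorem~\ref{thm:coordinate} then takes a separate study of open
immersions of spectra. We replace these steps by two statements. One identity
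shows that all the rings in question are maximal (Lemma~\ref{lem:criterion}), and
every proper subring of $R$ containing $\kk[t,y]$ lies in some $B_\alpha$
(Proposition~\ref{prop:existence}). Since an inclusion is all we need, we never
compute generators or distinguish types of valuations. No result of \cite{MS} is
used, and \cite{FO} serves only to define the crucial maximal ideal.

Several ideas have earlier sources. The description of valuations on a polynomial
ring by nested balls is classical, see \cite{Ka}, \cite[1.4.4]{Be} and \cite{Ku}.
For the Galois action on such data, see Favre and Jonsson \cite[Chapter~4]{FJ} and
Vaqui\'e \cite{Va}. Chang and Peruginelli \cite[Section~3]{CP} order the torsion
extensions of a valuation to a rational function field by the rings they cut out
of the polynomial ring, and they identify the maximal ones as the residually
algebraic ones. This is close in spirit to Lemma~\ref{lem:criterion}. From
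\cite{MS} we keep four devices: balancing powers to get an element of value zero
(Proposition~6.4.3 there), extending scalars (Proposition~6.4.2), glueing
truncated series (Lemma~6.3.4) and testing with minimal polynomials (Lemma~6.5.2).
The short proof of Theorem~\ref{thm:cases} is also essentially theirs.

\section{Some general facts about valuations and maximal subrings}

\subsection{Notation and standard facts}

We keep the notation of the introduction and put $K^+ = K \cap H^+$. Note that $K$
contains every series with finite support. We use the following classical facts.

\begin{enumerate}[(F1)]
\item The field $H$ is algebraically closed \cite{ML}. Thus $K$ is an algebraic
	closure of $\kk((t))$. In particular, $\Gamma$ is compact in the Krull
	topology and acts transitively on the roots of each irreducible polynomial
	over $\kk((t))$.
\item The group $\Gamma$ preserves $\nu$, because the valuation of the complete
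	field $\kk((t))$ extends uniquely to $K$ \cite[Chapter~II, \S2]{Se}.
\item In characteristic zero, $K = \bigcup_n \kk((t^{1/n}))$
	\cite[Chapter~IV, \S2]{Se}.
\item If $x$ is a non-unit of a subring $D$ of a field, then this field has a
	valuation $w$, with values in some ordered group, such that $w \geq 0$ on
	$D$ and $w(x) > 0$ \cite[Theorem~10.2]{Ma}.
\end{enumerate}

\subsection{A criterion for maximality}

\begin{lemma}
\label{lem:criterion}
Let $\varphi \colon D \to H$ be a homomorphism of $\kk$-algebras, let
$v = \nu \circ \varphi$ and let $B = \{\, f \in D \mid v(f) \geq 0 \,\}$. Assume
that $B \neq D$ and that $0 < v(\pi) < \infty$ for some $\pi \in D$. Then the
following holds.
\begin{enumerate}[i)]
\item $B$ is an extending maximal subring of $D$, with crucial maximal ideal
	$\mm = \{\, f \in D \mid v(f) > 0 \,\}$ and with conductor $\ker \varphi$.
\item $B$ maps onto $D/\pi D$.
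\item Suppose that $v' = \nu \circ \varphi'$ comes from a second homomorphism
	$D \to H$ and defines the same ring $B$. If $v(h) = v'(h) = -1$ for some
	$h \in D$, then $v = v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f \in D \setminus B$ and $g \in D$. As $v(f)$ and $v(\pi)$ are rational, there
are integers $a, b \geq 1$ such that $\pi^a f^b$ has value zero. Choose
$c \in \kk^\ast$ such that $u = c\pi^a f^b$ satisfies $1 - u \in \mm$. For large
$n$, both $(1-u)^n g$ and $\pi^{an} g$ lie in $B$. There are
$p, q \in \kk[u] \subseteq B$ with $1 = p(1-u)^n + qu^n$, and so
\[
	g = p \cdot (1-u)^n g \; + \; c^n q \cdot \pi^{an} g \cdot f^{bn} \, .
\]
Hence $g \in B[f]$ and $g \in B + \pi D$. This proves that $B$ is maximal, and it
proves ii). Since $1 = (1-u) + u \in \mm D$, no prime of $D$ lies over the prime
$\mm$. Thus $B$ is extending with crucial maximal ideal $\mm$. If $\varphi(g) = 0$,
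then $gD \subseteq B$, and otherwise $gf^n \notin B$ for large $n$. This
completes~i).

For iii), note that every $g \in B$ satisfies
\[
	v(g) = \sup \{\, a/b \mid a, b \in \ZZ, \ a \geq 0, \ b \geq 1, \
	h^a g^b \in B \,\} = v'(g) \, .
\]
For arbitrary $g \in D$, apply this to $\pi$ and to $\pi^n g$ with $n$ large.
\end{proof}

\section{\texorpdfstring
	{The maximal subrings of $\kk[t,t^{-1},y]$ that contain $\kk[t,y]$}
	{The maximal subrings of k[t,1/t,y] that contain k[t,y]}}

In this section we first attach a series to each maximal subring, and then we
compare two series that give the same ring. The characteristic plays no role in
either step. Theorems~\ref{thm:main} and~\ref{thm:anychar} are deduced afterwards.

\subsection{Construction of a series from a subring}

\begin{lemma}
\label{lem:glue}
Let $P \subseteq K \times \QQ$ contain $(0,0)$, and assume that
$\nu(a - a') \geq \min\{s,s'\}$ for all $(a,s), (a',s') \in P$. Then there is
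$\alpha \in \TTT$ with $\nu(\alpha - a) \geq s$ for all $(a,s) \in P$.
\end{lemma}

\begin{proof}
Let the coefficient of $t^r$ in $\alpha$ be that in $a$, for any $(a,s) \in P$ with
$s > r$, and let it be zero if there is no such pair. By assumption, the choice of
the pair does not matter. For each $(a,s) \in P$, the series $\alpha$ and $a$ agree
in all exponents below $s$, and each exponent of $\alpha$ lies below some such $s$.
Hence $\supp(\alpha)$ is well ordered and $\alpha$ satisfies the condition defining
$\TTT$. The pair $(0,0)$ ensures that $\alpha \in H^+$.
\end{proof}

\begin{proposition}
\label{prop:existence}
Every ring $B$ with $\kk[t,y] \subseteq B \subsetneq R$ is contained in $B_\alpha$
for some $\alpha \in \TTT$.
\end{proposition}

\begin{proof}
We claim that $t$ is not a unit of the subring $K^+[B]$ of $K[y]$. Otherwise
$t^{-1} = \sum h_i b_i$ with $h_i \in K^+$ and $b_i \in B$. Discarding all terms in
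which the exponent of $t$ is not an integer, we may assume that $h_i \in \kk[[t]]$.
Let $p_i \in \kk[t]$ be the truncation of $h_i$ at a sufficiently high order. Then
\[
	t^{-1} - \sum p_i b_i = \sum (h_i - p_i) b_i \in R \cap \kk[[t]][y]
	= \kk[t,y] \, .
\]
This gives $t^{-1} \in B$, which contradicts $B \neq R$.

By (F4) there is a valuation $w$ of $K(y)$ with $w \geq 0$ on $K^+[B]$ and
$w(t) > 0$. We regard $\QQ$ as an ordered subgroup of its value group via
$s \mapsto w(t^s)$. Then $w = \nu$ on $K$, since each $c \in K^\ast$ is
$t^{\nu(c)}$ times a unit of $K^+$. Therefore Lemma~\ref{lem:glue} applies to
\[
	P = \{\, (a,s) \in K \times \QQ \mid w(y-a) \geq s \,\}
\]
and yields a series $\alpha \in \TTT$.

Let $f \in R \setminus B_\alpha$ and factor $f = c \prod (y - a_i)$ over $K$. Since
$\nu(c) + \sum \nu(\alpha - a_i) < 0$, there are rational numbers
$s_i > \nu(\alpha - a_i)$ with $\nu(c) + \sum s_i < 0$. Then
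$(a_i, s_i) \notin P$, that is, $w(y - a_i) < s_i$. Hence $w(f) < 0$ and
$f \notin B$.
\end{proof}

\begin{corollary}
\label{cor:all}
For $\alpha \in H^+$, the ring $B_\alpha$ is an extending maximal subring of $R$
that contains $\kk[t,y]$, with conductor $\{\, f \in R \mid f(\alpha) = 0 \,\}$.
Every maximal subring of $R$ that contains $\kk[t,y]$ equals $B_\alpha$ for some
$\alpha \in \TTT$.
\end{corollary}

\begin{proof}
Since $t^{-1} \notin B_\alpha$, Lemma~\ref{lem:criterion} applies with
$\varphi(f) = f(\alpha)$ and $\pi = t$. The second assertion follows from
Proposition~\ref{prop:existence} and maximality.
\end{proof}

\subsection{Comparison of two series}

\begin{proposition}
\label{prop:comparison}
Let $\alpha, \beta \in H^+$ with $B_\alpha = B_\beta$. Then there is
$\sigma \in \Gamma$ such that
\begin{equation}
	\label{eq:closer}
	\nu(\beta - \sigma a) \geq \nu(\alpha - a) \quad \text{for all $a \in K$} \, .
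\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:criterion}~iii) with $h = t^{-1}$ gives
$\nu(f(\alpha)) = \nu(f(\beta))$ for all $f \in R$. The same follows for all
$f \in \kk((t))[y]$, because for every $N$ such an $f$ is congruent modulo
$t^N \kk[[t]][y]$ to an element of $R$.

For $a \in K$, let $\Gamma_a$ be the set of $\sigma \in \Gamma$ with
$\nu(\beta - \sigma a) \geq \nu(\alpha - a)$. It is closed, since the condition
depends only on $\sigma a$. If $\nu(\alpha - b) \geq \nu(\alpha - a)$, then
$\nu(\sigma b - \sigma a) \geq \nu(\alpha - a)$ by (F2), and so
$\Gamma_b \subseteq \Gamma_a$. Thus the sets $\Gamma_a$ form a chain, and by
compactness it suffices to show that none of them is empty.

Let $m = \prod (y - a_i)$ be the minimal polynomial of $a = a_1$ over $\kk((t))$.
Choose $\sigma \in \Gamma$ such that $\sigma a$ is a root of $m$ nearest to
$\beta$. For all $i$ we then have
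$\nu(\beta - \sigma a_i) \leq \nu(\beta - \sigma a)$, and therefore also
$\nu(\beta - \sigma a_i) \leq \nu(\sigma a - \sigma a_i) = \nu(a - a_i)$. If
$\sigma \notin \Gamma_a$, it follows that
\[
	\nu(\beta - \sigma a_i) \leq \min \{ \nu(\alpha - a), \nu(a - a_i) \}
	\leq \nu(\alpha - a_i) \, ,
\]
where the left hand side is finite and the first inequality is strict for $i = 1$.
Summing over $i$ gives $\nu(m(\beta)) < \nu(m(\alpha))$, a contradiction.
\end{proof}

\subsection{Proof of the classification}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part i) follows from Corollary~\ref{cor:all}. So does iii): in characteristic zero
an element of $K$ has only finitely many exponents below any given bound, by (F3),
and hence $\TTT = \SSS$.

We turn to ii). Each $\chi \in G$ is an automorphism of $H$ that fixes $\kk((t))$
and preserves $\nu$, so $B_{\chi\alpha} = B_\alpha$. Conversely, let
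$\alpha, \beta \in \SSS$ with $B_\alpha = B_\beta$, and take $\sigma$ as in
Proposition~\ref{prop:comparison}. The roots of unity $\chi(s) = \sigma(t^s)/t^s$
define an element $\chi \in G$, and $\sigma a = \chi a$ whenever $a$ has finite
support. If $\supp(\alpha)$ is finite, then \eqref{eq:closer} with $a = \alpha$
gives $\beta = \chi\alpha$. Otherwise we apply \eqref{eq:closer} to the finite
partial sums of $\alpha$ and find that $r = \nu(\beta - \chi\alpha)$ exceeds every
element of $\supp(\alpha)$. If $r$ were finite, it would be an exponent of $\beta$
preceded by infinitely many others. As $\beta \in \SSS$, we conclude that
$\beta = \chi\alpha$.
\end{proof}

\subsection{The case of positive characteristic}
\label{subsec:charp}

The following variant of a series of Abhyankar \cite{Ab} shows that the hypothesis
in Theorem~\ref{thm:main}~iii) is necessary.

\begin{example}
\label{ex:counter}
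Let $\kk$ have characteristic $p > 0$ and put
\[
	\gamma = \sum_{i \geq 1} t^{1 - 1/p^i} \, , \qquad \alpha = \gamma + t^2 \, ,
	\qquad F = (y - t^2)^p - t^{p-1}(y - t^2) - t^{p-1} \, .
\]
Since $\gamma^p = t^{p-1} + t^{p-1}\gamma$, the roots of $F$ are the $p$ series
$\alpha + ct$ with $c \in \mathbb{F}_p$. In each of them the exponent $2$ is
preceded by infinitely many others, so none lies in $\SSS$. By
Corollary~\ref{cor:all}, $B_\alpha$ is a maximal subring of $R$ containing
$\kk[t,y]$, and $F$ lies in its conductor. If $B_\alpha = B_\beta$, then
$F(\beta) = 0$ by the same corollary, and hence $\beta \notin \SSS$.
\end{example}

The step of \cite{MS} that fails is in the proof of Proposition~6.3.9, where an
algebraic series with bounded support is taken to have finite support. For the
corrected statement it only remains to define the action of $\Gamma$.

\begin{lemma}
\label{lem:action}
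For $\sigma \in \Gamma$ and $\alpha \in \TTT$ there is exactly one
$\beta \in \TTT$ that satisfies \eqref{eq:closer}. For this $\beta$, equality holds
in \eqref{eq:closer} for all $a \in K$.
\end{lemma}

\begin{proof}
For the existence, apply Lemma~\ref{lem:glue} to the pairs $(\sigma a, s)$ with
$\nu(\alpha - a) \geq s$. Now let $\beta$ be any solution, and let $a \in K$ be
such that $s = \nu(\alpha - a)$ is finite. Adding to $a$ the leading term of
$\alpha - a$, we get $b \in K$ with $\nu(\alpha - b) > s = \nu(b - a)$. Then
$\nu(\beta - \sigma b) > s = \nu(\sigma b - \sigma a)$, so
$\nu(\beta - \sigma a) = s$. This proves the equality.

Consequently, two solutions $\beta, \beta' \in \TTT$ satisfy
$\nu(\beta - a) = \nu(\beta' - a)$ for all $a \in K$. If they were different, then
$r = \nu(\beta - \beta')$ would be an exponent of one of them, say of $\beta$. For
$a \in K$ with $\nu(\beta - a) > r$ we would get $\nu(\beta' - a) = r$, a
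contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anychar}]
Define $\sigma\alpha$ to be the series $\beta$ of Lemma~\ref{lem:action}. By
uniqueness, this is an action of $\Gamma$ on $\TTT$ that extends the action on
$K^+$. If $f = c\prod(y - a_i) \in R$, then also $f = c\prod(y - \sigma a_i)$, and
the equality in \eqref{eq:closer} gives $\nu(f(\sigma\alpha)) = \nu(f(\alpha))$.
Thus $B_\alpha$ depends only on the orbit of $\alpha$.
Proposition~\ref{prop:comparison} gives the injectivity, and
Corollary~\ref{cor:all} gives the rest.
\end{proof}

\section{\texorpdfstring
	{Classification of the remaining maximal $\kk$-subalgebras}
	{Classification of the remaining maximal k-subalgebras}}

Let $A$ be an extending maximal subring of a domain $D$. In the quotient field of
$D$ we have
\begin{equation}
	\label{eq:notintegral}
	x \notin A[x^{-1}] \quad \text{for all $x \in D \setminus A$} \, .
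\end{equation}
Indeed, otherwise $x$ is integral over $A$. Then $D = A[x]$ is finite over $A$, and
$\Spec(D) \to \Spec(A)$ is surjective.

\subsection{Reduction to two cases}
\label{subsec:cases}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
Let $A$ be an extending maximal $\kk$-subalgebra of $R$ that does not contain
$\kk[t,t^{-1}]$. After exchanging $t$ and $t^{-1}$ if necessary, we have
$t^{-1} \notin A$, and so $A[t^{-1}] = R$. Now \eqref{eq:notintegral} forces
$t \in A$. Hence $t^n y \in A$ for some $n$, and the automorphism
$y \mapsto t^{-n}y$ over $\kk[t,t^{-1}]$ carries $A$ to a ring containing
$\kk[t,y]$.

The subring $\kk[t,t^{-1}]$ is generated by the units of $R$, so every automorphism
preserves it. Together with $\kk[t,y]$ it generates $R$. Thus the two cases exclude
each other.
\end{proof}

\subsection{\texorpdfstring
	{The maximal $\kk$-subalgebras that contain $\kk[t]$ or $\kk[t,t^{-1}]$}
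	{The maximal k-subalgebras that contain k[t] or k[t,1/t]}}
\label{subsec:coordinate}

Put $z = y^{-1}$. We apply the previous section to $L = \kk[z,z^{-1},t]$, with
$(z,t)$ in the role of $(t,y)$. So from now on $\alpha$ denotes an element of
$\kk[[z^\QQ]]^+$, and $\lambda \in \kk$ denotes its constant term. The substitution
$t \mapsto \alpha$, $y \mapsto z^{-1}$, followed by $\nu$, defines a function
$v_\alpha$ on $L$ with $v_\alpha(y) = -1$ and $v_\alpha(t - \lambda) > 0$. If
$\lambda \neq 0$, then $v_\alpha(t) = 0$ and $v_\alpha$ is defined on $R$ as well.
For $D = L$, for $D = \kk[t,y]$ and, if $\lambda \neq 0$, for $D = R$ we put
\[
	D^\alpha = \{\, f \in D \mid v_\alpha(f) \geq 0 \,\} \, .
\]

\begin{proposition}
\label{prop:lists}
We have
\[
	\NNN = \{\, L^\alpha \mid \alpha \notin \kk \,\} \, , \quad
	\MMM = \{\, \kk[t,y]^\alpha \mid \alpha \notin \kk \,\} \, , \quad
	\MMM' = \{\, R^\alpha \mid \alpha \notin \kk, \ \lambda \neq 0 \,\} \, .
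\]
In each case the crucial maximal ideal contains $t - \lambda$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:all}, the maximal subrings of $L$ containing $\kk[t,z]$ are
the rings $L^\alpha$. By Lemma~\ref{lem:criterion} with $\pi = z$, the crucial
maximal ideal of $L^\alpha$ contains $t - \lambda$, and hence it contains $t - \mu$
for no other $\mu \in \kk$. If $\alpha \notin \kk$, we may also apply parts i) and
ii) of that lemma with $\pi = t - \lambda$, to each of the three rings $D$. This
gives the three inclusions ``$\supseteq$'' and the last assertion. If
$\alpha \in \kk$, then the image of $L^\alpha$ in $L/(t - \lambda) = \kk[z,z^{-1}]$
is $\kk[z]$, so $L^\alpha \notin \NNN$. This settles the set $\NNN$.

Now let $C$ be $\kk[t]$ or $\kk[t,t^{-1}]$, and let $A \supseteq C$ be an extending
maximal subring of $D = C[y]$. Then $y \notin A$, so $y \notin A[z]$ by
\eqref{eq:notintegral}. Thus $E = A[z] \cap L$ is a proper subring of $L$ containing
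$\kk[t,z]$. By Proposition~\ref{prop:existence} there is $\alpha$ with
$E \subseteq L^\alpha$.

We claim that $A \subseteq D^\alpha$. For $C = \kk[t]$ this is clear, as
$A \subseteq E$. Let $C = \kk[t,t^{-1}]$. Since
$C \subsetneq C[y^2] \subsetneq D$, we have $A \neq C$. Take $f \in A$ of
$y$-degree $n \geq 1$, with leading coefficient $c \in C$. Multiplying $f$ by a
power of $t$, we arrange that $c \in \kk[t]$ and $c(0) \neq 0$. From
$z^{n-1}f - cy \in C[z]$ we get $cy \in E$. Hence $v_\alpha(c) \geq 1$, so
$c(\lambda) = 0$ and $\lambda \neq 0$. Every element of $A$ is moved into $E$ by a
power of $t$, and $v_\alpha(t) = 0$. The claim follows.

As $y \notin D^\alpha$, maximality gives $A = D^\alpha$. Finally
$\alpha \notin \kk$, since otherwise $A = \kk + (t - \lambda)D$ would be strictly
contained in the proper subring $\kk[y^2] + (t - \lambda)D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coordinate}]
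Intersection with $\kk[t,y]$ sends both $L^\alpha$ and $R^\alpha$ to
$\kk[t,y]^\alpha$. For $\alpha \notin \kk$, the crucial maximal ideal of this ring
avoids $t$ exactly when $\lambda \neq 0$. So both maps are well defined and
surjective by Proposition~\ref{prop:lists}. By Lemma~\ref{lem:criterion}~iii) with
$h = y$, the ring $\kk[t,y]^\alpha$ determines $v_\alpha$ on $\kk[t,y]$. It
therefore determines $v_\alpha$ on the localization $L$ and, if $\lambda \neq 0$,
on the localization $R$. Hence both maps are injective.
\end{proof}

\begin{thebibliography}{DMPP}

\bibitem[Ab]{Ab}
S.~Abhyankar, \emph{Two notes on formal power series},
Proc. Amer. Math. Soc. \textbf{7} (1956), 903--905.

\bibitem[Be]{Be}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean
fields}, Math. Surveys Monogr., vol.~33, Amer. Math. Soc., 1990.

\bibitem[CP]{CP}
G.~W. Chang and G.~Peruginelli, \emph{Geometric configuration of integrally closed
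Noetherian domains}, arXiv:2601.22314 (2026).

\bibitem[DMPP]{DMPP}
D.~E. Dobbs, B.~Mullins, G.~Picavet and M.~Picavet-L'Hermitte, \emph{On the FIP
property for extensions of commutative rings},
Comm. Algebra \textbf{33} (2005), 3091--3119.

\bibitem[FJ]{FJ}
C.~Favre and M.~Jonsson, \emph{The valuative tree},
Lecture Notes in Math., vol.~1853, Springer, 2004.

\bibitem[FO]{FO}
D.~Ferrand and J.-P. Olivier, \emph{Homomorphismes minimaux d'anneaux},
J. Algebra \textbf{16} (1970), 461--471.

\bibitem[Ka]{Ka}
I.~Kaplansky, \emph{Maximal fields with valuations},
Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem[Ku]{Ku}
F.-V. Kuhlmann, \emph{Approximation types describing extensions of valuations to
rational function fields}, arXiv:2111.10529 (2021).

\bibitem[ML]{ML}
S.~Mac~Lane, \emph{The universality of formal power series fields},
Bull. Amer. Math. Soc. \textbf{45} (1939), 888--890.

\bibitem[Ma]{Ma}
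H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MS]{MS}
S.~Maubach and I.~Stampfli, \emph{On maximal subalgebras},
arXiv:1501.03753 (2015). All numbering and comments refer to the arXiv text.

\bibitem[Se]{Se}
J.-P. Serre, \emph{Local fields}, Grad. Texts in Math., vol.~67, Springer, 1979.

\bibitem[Va]{Va}
M.~Vaqui\'e, \emph{Augmented valuation and minimal pair},
arXiv:2005.03298 (2020).

\end{thebibliography}

\end{document}
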